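\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Roman{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfr}{\mathfrak{s}}

\title[Lefschetz theorems with central symmetry]{Lefschetz theorems for centrally symmetric spheres with few cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How few faces can a simplicial sphere with a free involution have? For centrally symmetric simplicial $d$-polytopes, Stanley proved that
\[
g_i\ \ge\ \binom di-\binom d{i-1}\qquad\text{for } 1\le i\le d/2 .
\]
Whether the same holds for all centrally symmetric spheres is an open problem.

We do not settle this problem in general. We show that the only possible obstructions are cycles of centrally symmetric cross-polytopes inside the sphere. In particular:
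\begin{enumerate}
\item All of Stanley's inequalities hold for every centrally symmetric sphere that contains no centrally symmetric octahedron.
\item The $i$-th inequality holds whenever at most $2d$ vertices are adjacent to more than $d-2i+2$ antipodal pairs.
\end{enumerate}
Both statements come from an equivariant Lefschetz theorem that does not use convexity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The approach via convexity}
A simplicial complex $\Delta$ with vertex set $V=\{\pm1,\dots,\pm n\}$ is \textbf{centrally symmetric}, or \textbf{cs}, if it is invariant under $v\mapsto -v$ and no face contains an antipodal pair $\{v,-v\}$. By a \textbf{$(d-1)$-sphere} we mean a homology sphere over $\F$: the link of every face $\sigma$, including $\sigma=\emptyset$, has the $\F$-homology of a sphere of dimension $d-1-|\sigma|$. All triangulations of the topological sphere qualify. We write $h_i$ for the $h$-numbers and put $g_i=h_i-h_{i-1}$.

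B\'ar\'any and Lov\'asz \cite{BL} began the study of lower bounds for cs polytopes. Stanley \cite{Stanley87} then proved Bj\"orner's conjecture that every cs simplicial $d$-polytope satisfies
\begin{equation}\label{eq:main}
g_i(\Delta)\ \ge\ \binom di-\binom d{i-1}\qquad\text{for } 1\le i\le d/2 .
\end{equation}
Equality holds for the cross-polytope. His proof restricts the hard Lefschetz theorem for a projective toric variety to an eigenspace of the involution, and so it depends on convexity. It was extended to other group actions by Adin \cite{Adin} and to nonsimplicial polytopes by A'Campo-Neuen \cite{ACN}.

Much less is known for spheres; see Novik's survey \cite{Novik}. Stanley showed that $h_i\ge\binom di$ for all cs Cohen--Macaulay complexes. The case $i=2$ of \eqref{eq:main} was conjectured for spheres by Klee, Nevo, Novik and Zheng \cite{KNNZ}, and proved by Cruickshank, Jackson and Tanigawa \cite{CJT}. If no vertex is adjacent to an antipodal pair, then $\Delta/\pm$ is a simplicial complex, and \eqref{eq:main} can be read off from the Lefschetz theorem for manifolds \cite{APP}. The difficulty lies in the spheres whose quotient has several faces on the same vertices.

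\subsection{Cycles of symmetric cross-polytopes}
A \textbf{signing} of $S\subset[n]$ is a subset of $V$ obtained by choosing one of $v,-v$ for each $v\in S$. Define
\[
L(\Delta)\ =\ \{S\subset[n]:\ \text{every signing of $S$ is a face of $\Delta$}\}.
\]
This is a simplicial complex. Its $w$-element faces correspond to the cs subcomplexes of $\Delta$ that are boundaries of $w$-dimensional cross-polytopes. We call these \textbf{symmetric cross-polytopes}; for $w=3$ they are the symmetric octahedra.

A \textbf{cycle of $w$-sets} is a nonempty family of $w$-element sets in which every $(w-1)$-element set is contained in an even number of members. Let $C_w(\Delta)\subset[n]$ be the union of all members of all cycles of $w$-sets in $L(\Delta)$. The $w$-subsets of a $(w+1)$-set form a cycle, so
\begin{equation}\label{eq:mono}
C_{w+1}(\Delta)\ \subset\ C_w(\Delta).
\end{equation}

\begin{mthm}\label{thm:num}
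Let $\Delta$ be a cs $(d-1)$-sphere and let $1\le i\le d/2$. Assume one of the following.
\begin{enumerate}
\item[(A)] $|C_{d-2i+3}(\Delta)|\le d$.
\item[(B)] For every set $S\subset[n]$ with $d-i+1$ elements, fewer than $2^{d-2i+3}$ signings of $S$ are faces of $\Delta$.
\end{enumerate}
Then $g_i(\Delta)\ge\binom di-\binom d{i-1}$.
\end{mthm}

The cross-polytope has $n=d$ and therefore satisfies (A), so the bound is sharp.

\subsection{An equivariant Lefschetz theorem}
Consider the Artinian reduction $A_\R=\R[\Delta]/(\theta_1,\dots,\theta_d)$ by antisymmetric linear forms
\[
\theta_j=\sum_{v\in[n]}a_{jv}(x_v-x_{-v}).
\]
Choosing these forms amounts to placing the vertices symmetrically in $\R^d$. The involution acts on $A_\R$, and we write $A_{\R,-}$ for its $(-1)$-eigenspace.

\begin{mthm}\label{thm:lef}
Under the assumptions of Theorem~\ref{thm:num}, for generic antisymmetric $\theta_1,\dots,\theta_d$ and a generic symmetric linear form $\ell$, the map
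\[
A_{\R,-}^{i-1}\ \xrightarrow{\ \cdot\ell\ }\ A_{\R,-}^{i}
\]
is injective. If $C_{d-2i+3}(\Delta)=\emptyset$, or if \textup{(B)} holds, then $\ell$ is injective on all of $A_\R^{i-1}$.
\end{mthm}

\subsection{Limits of genericity}
The method of replacing convexity by a generic choice of Artinian reduction is due to Adiprasito \cite{Adiprasito}. We use its characteristic two form, the anisotropy argument of Papadakis and Petrotou \cite{PP}, developed further in \cite{APP,KX,AKOPP}. Oba \cite{Oba} adapted that argument to the parameters of balanced complexes, which are also not fully generic.

Anisotropy distinguishes faces by the coordinates of their vertices. Under central symmetry, $v$ and $-v$ have the same coordinates modulo two. The argument then cannot tell the signings of a set apart, and anisotropy fails. For the cross-polytope, every element of positive degree has square zero.

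\subsection{Key ideas}
\begin{enumerate}
\item In characteristic two there are no eigenspaces. We use the image of the norm map instead, and compute its dimension by a Smith-type argument.
\item A weaker conclusion of the anisotropy argument survives. An element of degree $k$ in the kernel of $\ell$ is annihilated by the $k$-th power of the ideal generated by the forms $x_v+x_{-v}$.
\item Modulo this ideal, the face ring becomes the exterior face ring of $L(\Delta)$. The last nonzero layer of a kernel element is therefore a cycle of symmetric cross-polytopes. If the element is a norm, the cycle must involve more than $d$ antipodal pairs.
\end{enumerate}

\subsection{Applications}
Condition (A) can often be checked on the graph or on the $2$-skeleton.

\begin{mcor}\label{cor:comb}
Let $\Delta$ be a cs $(d-1)$-sphere and let $q\ge2$. Assume that
\begin{enumerate}
\item $\Delta$ contains no symmetric cross-polytope of dimension $q+1$, or
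\item at most $2d$ vertices of $\Delta$ have more than $q$ antipodal pairs among their neighbours.
\end{enumerate}
Then \eqref{eq:main} holds for all $i$ with $2i\le d+2-q$. In particular, if $q=2$, then all of Stanley's inequalities hold.
\end{mcor}

Part of the argument does not need a sphere. A complex is \textbf{doubly Cohen--Macaulay} if it is Cohen--Macaulay and the deletion of any vertex leaves a Cohen--Macaulay complex of the same dimension.

\begin{mcor}\label{cor:2cm}
Let $\Delta$ be a cs complex of dimension $d-1$ that is doubly Cohen--Macaulay over $\F$, and let $1\le i\le d/2$. If $C_{d-2i+3}(\Delta)=\emptyset$, or if \textup{(B)} holds, then $g_i(\Delta)\ge\binom di-\binom d{i-1}$.
\end{mcor}

\subsection{What remains open}
The hypotheses of Theorem~\ref{thm:num} are a real restriction. For example, (A) fails for $d=2i$ if $n>d$ and every four vertices without an antipodal pair form a face. We do not know whether \eqref{eq:main} holds for all cs spheres. Proposition~\ref{prp:cycle} describes a structure that every counterexample must contain.

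\section{Plan of the proof}
Section~\ref{sec:basic} sets up an Artinian reduction in characteristic two and counts its norms. Section~\ref{sec:squares} proves the vanishing statement that replaces anisotropy. Section~\ref{sec:cycles} extracts a cycle from a kernel element, and proves Theorem~\ref{thm:num} and both corollaries. Section~\ref{sec:lift} lifts the result to the real numbers. The only outside results we use are standard facts on face rings, recalled next.

\section{Basic notions}\label{sec:basic}

\subsection{Face rings}
Let $\Delta$ be a $(d-1)$-dimensional complex that is Cohen--Macaulay over a field $K$. We use the following facts; see \cite{StanleyBook}.
\begin{enumerate}
\item Linear forms $\theta_1,\dots,\theta_d$ are a system of parameters of $K[\Delta]$ if, for every face, the corresponding columns of their coefficient matrix are linearly independent.
\item In that case they are a regular sequence, and $A=K[\Delta]/(\theta_1,\dots,\theta_d)$ satisfies $\dim A^p=h_p(\Delta)$.
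\item If $\Delta$ is doubly Cohen--Macaulay, then the socle of $A$ is $A^d$. Hence $uA^{d-k}\ne0$ for every nonzero $u\in A^k$.
\item Homology spheres over $K$ are doubly Cohen--Macaulay, and have $\dim A^d=1$.
\end{enumerate}

\subsection{The symmetric reduction}
Until the end of Section~\ref{sec:cycles}, $\Delta$ is a cs complex of dimension $d-1$ that is doubly Cohen--Macaulay over $\F$. We work over the rational function field
\[
K=\F\big(a_{jv},\,c_v:\ j\in[d],\ v\in[n]\big).
\]
In $R=K[\Delta]$ put, for $v\in[n]$ and $j\in[d]$,
\[
y_v=x_v,\qquad s_v=x_v+x_{-v},\qquad
\theta_j=\sum_{v\in[n]}a_{jv}s_v,\qquad
\eta_j=\sum_{v\in[n]}a_{jv}y_v .
\]
A set as a subscript denotes a product, as in $x_\tau$, $y_S$ and $s_\rho$. Any $d$ or fewer of the columns $a_v=(a_{jv})_j\in K^d$ are independent, and no face contains an antipodal pair. So the $\theta_j$ are a system of parameters. We set
\[
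A=R/(\theta_1,\dots,\theta_d),\qquad
\ell=\eta_1+\sum_{v\in[n]}c_vs_v .
\]

Let $\gamma$ be the $K$-algebra involution exchanging $x_v$ and $x_{-v}$. It fixes the $\theta_j$, so it acts on $A$. Since $\gamma\eta_j=\eta_j+\theta_j$, the elements $\eta_j$ and $\ell$ are invariant in $A$, although they are not invariant in $R$.

\subsection{Norms}
Put $\eps=1+\gamma$, so that $\eps^2=0$. The elements of $\eps A$ are the \textbf{norms}. If $f$ is invariant, then $f\cdot\eps x=\eps(fx)$. In particular, $\ell$ maps $\eps A^{i-1}$ to $\eps A^i$.

\begin{lem}\label{lem:norms}
For every $p$, we have $\dim\eps A^p=\frac12\big(h_p(\Delta)-\binom dp\big)$.
\end{lem}

\begin{proof}
For a graded vector space $M$ with an action of $\gamma$, put $H(M)=\ker\eps/\operatorname{im}\eps$. A short exact sequence of such spaces induces an exact triangle in $H$.

The involution permutes the nonconstant monomials of $R$ without fixed points. Hence $H(R)$ is $K$, in degree zero. Put $R_m=R/(\theta_1,\dots,\theta_m)$ and consider
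\[
0\longrightarrow R_{m-1}(-1)\xrightarrow{\ \theta_m\ }R_{m-1}\longrightarrow R_m\longrightarrow0 .
\]
If $f\in R_{m-1}$ is invariant, then $\theta_mf=\eps(\eta_mf)$. So $\theta_m$ induces the zero map on $H$, and the Hilbert series of $H(R_m)$ is $1+t$ times that of $H(R_{m-1})$. Therefore $\dim H(A)^p=\binom dp$. Finally, $\dim A^p=2\dim\eps A^p+\dim H(A)^p$.
\end{proof}

Thus \eqref{eq:main} holds as soon as $\ell$ is injective on $\eps A^{i-1}$.

\subsection{The ideal of symmetric forms}
Let $\sfr=(s_1,\dots,s_n)\subset R$. We have
\begin{equation}\label{eq:rel}
x_{-v}=y_v+s_v\qquad\text{and}\qquad y_v^2=y_vs_v,
\end{equation}
the second identity because $x_vx_{-v}=0$.

\begin{lem}\label{lem:span}
Let $0\le r\le p\le d$. The image of $\sfr^r$ in $A^p$ is spanned by the products $y_Ss_\rho$, where $S,\rho\subset[n]$ are disjoint, $|S|+|\rho|=p$ and $|\rho|\ge r$.
\end{lem}

\begin{proof}
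By \eqref{eq:rel}, the degree $p$ part of $\sfr^r$ is spanned by the products $y_Ss^\alpha$ of degree $p$, where $S$ is a set and $s^\alpha$ is a monomial of degree at least $r$ in the $s_v$. Put $U=S\cup\operatorname{supp}\alpha$. If $|U|=p$, the product has the required form.

Otherwise, some factor $s_v$ can be removed from $s^\alpha$ without changing $U$. The columns indexed by $U$ are independent, since $|U|<d$. So some linear combination of the $\theta_j$ has the form
\[
s_v+\sum_{v'\notin U}\lambda_{v'}s_{v'} .
\]
Use it to replace that factor. This expresses $y_Ss^\alpha$, in $A$, through products of the same kind with larger $U$. The claim follows by downward induction on $|U|$.
\end{proof}

\section{What remains of anisotropy}\label{sec:squares}

Fix $k\ge0$ with $2k+2\le d$, and a linear functional $\deg:A^d\to K$. Let $u\in R^k$ satisfy $\ell u=0$ in $A$, and define
\[
\varphi:R^{d-k}\longrightarrow K,\qquad \varphi(f)=\deg(uf).
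\]
This functional vanishes on all multiples of $\theta_1,\dots,\theta_d$ and $\ell$.

\subsection{A quadratic identity}
For a monomial $m$ in the variables $x_p$, $p\in V$, let $\sqrt m$ be its square root if all exponents are even, and $0$ otherwise. For a map $f:[d]\to[n]$, put $a_f=\prod_ja_{j,f(j)}$. A \textbf{lift} of $f$ is a map $I:[d]\to V$ with $I(j)=\pm f(j)$ for all $j$, and we put $x_I=\prod_jx_{I(j)}$. Thus
\[
\theta_1\cdots\theta_d=\sum_f\ \sum_{I\text{ lifts }f}a_f\,x_I .
\]
Write $\ell=\sum_{p\in V}\ell_px_p$, so that $\ell_v=c_v+a_{1v}$ and $\ell_{-v}=c_v$ for $v\in[n]$.

The next lemma is a form of the Parseval--Rayleigh identity; compare \cite{KX,AKOPP}. We include the short proof.

\begin{lem}\label{lem:quad}
For every monomial $m$ of degree $d-2k-1$,
\begin{equation}\label{eq:quad}
\sum_{p\in V}\ \sum_f\ \sum_{I\text{ lifts }f}\ \ell_p\,a_f\ \varphi\big(\sqrt{x_p\,m\,x_I}\,\big)^2\ =\ 0 .
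\end{equation}
\end{lem}

\begin{proof}
Define a $K$-linear map $T:R^{2d}\to K$ on monomials by $T(m')=\deg(\sqrt{m'})^2$. It is well defined, because a square monomial has the same support as its square root. Squaring is additive in characteristic two. So for every homogeneous $b\in R$ and every monomial $m'$ such that $b^2m'$ has degree $2d$,
\begin{equation}\label{eq:T}
T(b^2m')=\deg\big(b\sqrt{m'}\big)^2 .
\end{equation}
Taking $b=\theta_j$ shows that $T$ vanishes on the ideal $(\theta_1^2,\dots,\theta_d^2)$.

Since $\ell u\in(\theta_1,\dots,\theta_d)$, the element $u^2\,\ell\,m\,\theta_1\cdots\theta_d$ belongs to this ideal. It has degree $2d$. Apply $T$ to it, expand $\ell\,\theta_1\cdots\theta_d$, and use \eqref{eq:T} with $b=u$.
\end{proof}

\subsection{Separating the terms}
The squarefree monomials in the indeterminates $a_{jv}$ and $c_v$ form a basis of $K$ over its subfield $K^2$ of squares. We may therefore compare coefficients in \eqref{eq:quad}.

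\begin{prp}\label{prp:vanish}
Let $S,\rho\subset[n]$ be disjoint, with $|S|=d-2k$ and $|\rho|=k$. Then $\varphi(x_\sigma s_\rho)=0$ for every signing $\sigma$ of $S$.
\end{prp}

\begin{proof}
As $|S|\ge2$, we can pick distinct $v,t\in S$. Let $\tau$ be the signing of $S\setminus\{v\}$ contained in $\sigma$, and apply Lemma~\ref{lem:quad} with $m=x_\tau$. Choose $f:[d]\to[n]$ with $f(1)=t$ that takes each value in $S$ once and each value in $\rho$ twice.

After expanding $\ell_p$, every term of \eqref{eq:quad} is a square multiplied by a monomial $c_{v'}a_{f'}$ or $a_{1v'}a_{f'}$. These monomials are squarefree, except for $a_{1v'}a_{f'}$ with $f'(1)=v'$. The exceptional ones are squares times squarefree monomials of degree $d-1$. They do not contribute to the two basis elements of degree $d+1$ that we now consider.

\emph{The coefficient of $c_va_f$.} Here $p=\pm v$ and $I$ lifts $f$. The monomial $x_px_\tau x_I$ is a square exactly when $I$ takes the values in $\tau\cup\{p\}$ over $S$, and uses the same sign twice over each element of $\rho$. Summing over $p$ and over these signs gives $\varphi(x_\tau s_vs_\rho)^2$. Hence
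\begin{equation}\label{eq:first}
\varphi(x_\tau\,s_v\,s_\rho)=0 .
\end{equation}

\emph{The coefficient of $a_{1v}a_f$.} This monomial contains the two indeterminates $a_{1v}$ and $a_{1t}$ from the first row. It arises in exactly two ways.

In the first, $p=v$ and $I$ lifts $f$. As above, these terms sum to $\varphi(x_\tau y_vs_\rho)^2$.

In the second, $p=t$ and $I$ lifts the map $f'$ obtained from $f$ by setting $f'(1)=v$. The map $f'$ omits $t$ and takes the value $v$ twice. If $-t\in\tau$, then $x_tx_\tau x_I$ is never a square. If $t\in\tau$, the terms sum to $\varphi(x_\tau s_vs_\rho)^2$, which is zero by \eqref{eq:first}. Hence
\begin{equation}\label{eq:second}
\varphi(x_\tau\,y_v\,s_\rho)=0 .
\end{equation}

Since $x_v=y_v$ and $x_{-v}=y_v+s_v$, the proposition follows from \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\section{From kernels to cycles of cross-polytopes}\label{sec:cycles}

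\begin{prp}\label{prp:cycle}
Let $1\le i\le d/2$, and let $u\in A^{i-1}$ be nonzero with $\ell u=0$. Then there are an integer $w\ge d-2i+3$ and a nonzero function $z$ from the $w$-subsets of $[n]$ to $K$ with the following properties.
\begin{enumerate}
\item Every set in the support of $z$ belongs to a cycle of $w$-sets in $L(\Delta)$.
\item Some subset of $[n]$ with $d-i+1$ elements has at least $2^w$ signings that are faces of $\Delta$.
\item If $\Delta$ is a sphere and $u$ is a norm, then
\[
\sum_S z(S)\bigwedge_{v\in S}a_v\ =\ 0\qquad\text{in }\textstyle\bigwedge^wK^d .
\]
\end{enumerate}
\end{prp}

\begin{proof}
Put $k=i-1$. As $uA^{d-k}\neq0$, we can choose $\deg$ so that the functional $\varphi$ of Section~\ref{sec:squares} is nonzero. Let $r$ be the largest integer such that $\varphi$ is nonzero on the degree $d-k$ part of $\sfr^r$. By Lemma~\ref{lem:span}, there are disjoint sets $S_0,\rho\subset[n]$ with
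\[
|\rho|=r\qquad\text{and}\qquad\varphi(y_{S_0}s_\rho)\ne0 .
\]

We claim that $r\le k-1$. Otherwise, choose $\rho'\subset\rho$ with $k$ elements, and expand $y_{S_0}s_{\rho\setminus\rho'}$ in the variables $x_p$. This writes $y_{S_0}s_\rho$ as a sum of products $x_\sigma s_{\rho'}$, and $\varphi$ vanishes on each of them by Proposition~\ref{prp:vanish}. This is a contradiction. Therefore
\[
w:=|S_0|=d-k-r\ \ge\ d-2k+1\ =\ d-2i+3 .
\]
For every $w$-subset $S$ of $[n]$, disjoint from $\rho$ or not, put
\[
z(S)=\varphi(y_Ss_\rho).
\]
By the maximality of $r$, the value $\varphi(bs_\rho)$ depends only on the class of $b\in R^w$ modulo $\sfr$. By \eqref{eq:rel}, we have $x_{\pm v}\equiv y_v$ and $y_v^2\equiv0$ modulo $\sfr$. In particular,
\begin{equation}\label{eq:signs}
\varphi(x_\sigma s_\rho)=z(S)\qquad\text{for every signing $\sigma$ of $S$.}
\end{equation}

(1) If $z(S)\ne0$, then \eqref{eq:signs} shows that $x_\sigma\neq0$ in $R$ for every signing $\sigma$ of $S$. So $S\in L(\Delta)$. Next, $\ell\equiv\eta_1$ modulo $\sfr$. Hence, for every $(w-1)$-subset $Q$ of $[n]$,
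\[
0=\varphi(\ell\,y_Q\,s_\rho)=\sum_{v\notin Q}a_{1v}\,z(Q\cup\{v\}).
\]
Thus $S\mapsto z(S)\prod_{v\in S}a_{1v}$ is a simplicial cycle of $L(\Delta)$ with coefficients in $K$, and it has the same support as $z$. Every such cycle is a $K$-linear combination of cycles with coefficients in $\F$. This proves (1).

(2) By \eqref{eq:signs}, we have $x_\sigma s_\rho\ne0$ in $R$ for each of the $2^w$ signings $\sigma$ of $S_0$. So each of them extends to a signing of $S_0\cup\rho$ that is a face. The set $S_0\cup\rho$ has $d-k=d-i+1$ elements.

(3) Write $u=\eps x$. For a $w$-subset $J$ of $[d]$, the element $b=s_\rho\prod_{j\in J}\eta_j$ is invariant in $A$, so $ub=\eps(xb)\in\eps A^d$. For a sphere, $\eps A^d=0$ by Lemma~\ref{lem:norms}. Hence $\varphi(b)=0$. On the other hand, expanding the product of the $\eta_j$ modulo $\sfr$ gives
\[
\varphi(b)=\sum_S z(S)\,\det(a_{jv})_{j\in J,\,v\in S},
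\]
since permanents and determinants agree in characteristic two. As $J$ varies, these sums are the coordinates of the vector in (3).
\end{proof}

\begin{prp}\label{prp:char2}
Let $1\le i\le d/2$.
\begin{enumerate}
\item If $C_{d-2i+3}(\Delta)=\emptyset$, or if \textup{(B)} holds, then $\ell$ is injective on $A^{i-1}$.
\item If $\Delta$ is a sphere and \textup{(A)} holds, then $\ell$ is injective on $\eps A^{i-1}$.
\end{enumerate}
\end{prp}

\begin{proof}
Suppose that $u\ne0$ and $\ell u=0$, and take $w$ and $z$ from Proposition~\ref{prp:cycle}. Part (2) of that proposition shows that (B) fails. By part (1) and \eqref{eq:mono}, every set in the support of $z$ is contained in $C=C_{d-2i+3}(\Delta)$. So $C\ne\emptyset$, which proves the first claim.

Now let $\Delta$ be a sphere, $u$ a norm, and $|C|\le d$. The columns $a_v$, $v\in C$, are linearly independent. So their exterior products over the $w$-subsets of $C$ are linearly independent too. Part (3) then forces $z=0$, a contradiction.
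\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:num} and Corollary~\ref{cor:2cm}}]
In each case, Proposition~\ref{prp:char2} shows that $\ell:\eps A^{i-1}\to\eps A^i$ is injective. By Lemma~\ref{lem:norms},
\[
h_{i-1}(\Delta)-\binom d{i-1}\ \le\ h_i(\Delta)-\binom di .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:comb}}]
The assumption $2i\le d+2-q$ gives $i\le d/2$ and $d-2i+3\ge q+1$. By \eqref{eq:mono} and Theorem~\ref{thm:num}, it suffices to show that $|C_{q+1}(\Delta)|\le d$. In case (1), this set is empty.

In case (2), let $v$ lie in a member $S$ of a cycle of $(q+1)$-sets. Pick $v'\in S\setminus\{v\}$. The set $S\setminus\{v'\}$ lies in a second member of the cycle, so $v$ has at least $q+1$ neighbours in $L(\Delta)$. Each of them is an antipodal pair adjacent to both $v$ and $-v$ in $\Delta$. So $v$ and $-v$ are among the at most $2d$ exceptional vertices, and $|C_{q+1}(\Delta)|\le d$.
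\end{proof}

\section{Back to characteristic zero}\label{sec:lift}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lef}}]
Let $O$ be the localization of $\mathbb Z[a_{jv},c_v]$ at the prime ideal $(2)$. This is a discrete valuation ring with residue field $K$ and fraction field $F=\mathbb Q(a_{jv},c_v)$. Put
\[
\tilde\theta_j=\sum_{v\in[n]}a_{jv}(x_v-x_{-v}),\qquad
\tilde A=O[\Delta]/(\tilde\theta_1,\dots,\tilde\theta_d),
\]
and
\[
\tilde\ell=\sum_{v\in[n]}a_{1v}x_v+\sum_{v\in[n]}c_v(x_v+x_{-v}).
\]
Modulo $2$, these become $\theta_j$, $A$ and $\ell$. In $\tilde A\otimes F$, we have
\[
\tilde\ell=\sum_{v\in[n]}\big(c_v+\tfrac12a_{1v}\big)(x_v+x_{-v}),
\]
which is a generic symmetric linear form.

By the universal coefficient theorem, $\Delta$ is Cohen--Macaulay over $F$. So $\tilde A^p\otimes F$ and $\tilde A^p\otimes K$ both have dimension $h_p(\Delta)$, and $\tilde A^p$ is a free $O$-module. Consequently, if $\ell$ is injective on $A^{i-1}$, then $\tilde\ell$ is injective on $\tilde A^{i-1}\otimes F$. By Proposition~\ref{prp:char2}(1), this covers the cases $C_{d-2i+3}(\Delta)=\emptyset$ and (B).

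Now assume (A), and put $M^p=(1-\gamma)\tilde A^p$. Then $M^p\otimes F$ is the $(-1)$-eigenspace of $\gamma$ in $\tilde A^p\otimes F$. We compute its dimension as in \cite{Stanley87}. The graded trace of $\gamma$ on $F[\Delta]$ is $1$, and dividing by an antisymmetric linear nonzerodivisor multiplies the graded trace by $1+t$. Hence $M^p$ has rank $\frac12\big(h_p-\binom dp\big)$.

Reduction modulo $2$ maps $M^p$ onto $\eps A^p$, whose dimension equals this rank by Lemma~\ref{lem:norms}. Therefore $M^p/2M^p\cong\eps A^p$. Suppose that $\tilde\ell$ has a nonzero kernel on $M^{i-1}$. Since $\tilde A^i$ is torsion-free, this kernel contains an element outside $2M^{i-1}$. Its reduction is a nonzero element of $\eps A^{i-1}$ annihilated by $\ell$, contradicting Proposition~\ref{prp:char2}(2).

So the asserted injectivity holds over $F$. It is a rank condition, and therefore it holds for all real values of the coefficients outside a proper algebraic subset.
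\end{proof}

\begin{thebibliography}{99}

\bibitem{ACN} A.~A'Campo-Neuen, \emph{On toric $h$-vectors of centrally symmetric polytopes}, Arch. Math. \textbf{87} (2006).

\bibitem{Adin} R.~M. Adin, \emph{On face numbers of rational simplicial polytopes with symmetry}, Adv. Math. \textbf{115} (1995).

\bibitem{Adiprasito} K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem{AKOPP} K.~Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis and V.~Petrotou, \emph{Frobenius identities for the volume map on Cohen--Macaulay rings}, arXiv:2605.02479.

\bibitem{APP} K.~Adiprasito, S.~A. Papadakis and V.~Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

\bibitem{BL} I.~B\'ar\'any and L.~Lov\'asz, \emph{Borsuk's theorem and the number of facets of centrally symmetric polytopes}, Acta Math. Acad. Sci. Hungar. \textbf{40} (1982).

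\bibitem{CJT} J.~Cruickshank, B.~Jackson and S.~Tanigawa, \emph{Rigidity of symmetric simplicial complexes and the lower bound theorem}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{KX} K.~Karu and E.~Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023).

\bibitem{KNNZ} S.~Klee, E.~Nevo, I.~Novik and H.~Zheng, \emph{A lower bound theorem for centrally symmetric simplicial polytopes}, Discrete Comput. Geom. \textbf{61} (2019).

\bibitem{Novik} I.~Novik, \emph{A tale of centrally symmetric polytopes and spheres}, in: Recent Trends in Algebraic Combinatorics, Springer, 2019.

\bibitem{Oba} R.~Oba, \emph{Multigraded strong Lefschetz property for balanced simplicial complexes}, preprint, 2024.

\bibitem{PP} S.~A. Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{Stanley87} R.~P. Stanley, \emph{On the number of faces of centrally-symmetric simplicial polytopes}, Graphs Combin. \textbf{3} (1987).

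\bibitem{StanleyBook} R.~P. Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
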